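\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\BB}{{\mathcal{B}}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\numberwithin{equation}{section}

\begin{document}

\title[Counting squarefree integers]{Counting squarefree integers in less
than cube root time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Squarefree integers; M\"obius function; parity of the prime
counting function; deterministic algorithms}
\subjclass[2020]{Primary: 11Y16. Secondary: 11N25; 11N37; 11P21; 11Y70}

\begin{abstract}
Let $Q_k(x)$ be the number of $k$-free integers in $[1,x]$. For every fixed
$k\geq 2$ and $\eps>0$ we give a deterministic algorithm which finds $Q_k(x)$
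exactly in time $O(x^{\theta_k+\eps})$, where
\begin{equation*}
\theta_k=\max\left\{\frac{8}{9k+7},\frac{2}{2k+3}\right\}<\frac{1}{k+1}.
\end{equation*}
For squarefree integers this lowers the exponent $\frac13$ of Hirsch, Kessler
and Mendlovic to $\frac{8}{25}$. The same tools determine the parity of the
number of primes up to $x$ in time $O(x^{3/8+\eps})$.
\end{abstract}

\maketitle

\section{Introduction and main results}

For integers $k\geq 2$ and $x\geq 1$, let $Q_k(x)$ be the number of positive
integers up to $x$ which are not divisible by the $k$th power of a prime.
M\"obius inversion gives
\begin{equation}\label{1.1}
Q_k(x)=\sum_{d\leq x^{1/k}}\mu(d)\fl{\frac{x}{d^k}}.
\end{equation}
Thus $Q_k(x)$ is a weighted count of the lattice points $(d,n)$ under the curve
$d^kn=x$. We are interested in the time needed to find its exact value. The
corresponding question has been much studied for the prime counting function
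$\pi(x)$, for the Mertens function $M(x)=\sum_{n\leq x}\mu(n)$, and for the
divisor sum $T(x)=\sum_{n\leq x}\tau(n)$ (see for instance \cite{DR},
\cite{HT}, \cite{HKM}, \cite{LO}, \cite{Sl}, \cite{TCH}).

When $k=2$, formula \eqref{1.1} has $x^{1/2}$ terms. Pawlewicz \cite{Pa}
computed $Q_2(x)$ in time $O(x^{2/5+\eps})$. Hirsch, Kessler and Mendlovic
\cite{HKM} reduced this to $O(x^{1/3+\eps})$, which is the best earlier bound
known to us. For general $k$ their method leads to the exponent
$\frac{1}{k+1}$. Both algorithms collect the terms of \eqref{1.1} on which
$\lfloor x/d^k\rfloor$ is constant. For $d\leq x^{1/(k+1)}$ these integer parts
are all distinct, so no such grouping can give an exponent smaller than
$\frac{1}{k+1}$. We show that this exponent can nevertheless be lowered for
every $k$. Set
\begin{equation*}
\theta_k=\max\left\{\frac{8}{9k+7},\frac{2}{2k+3}\right\}.
\end{equation*}
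All algorithms below are deterministic, and time is measured in bit operations
on a random access machine.

\begin{thm}\label{T1.1}
For any $k\geq 2$ and $\eps>0$, the number $Q_k(x)$ can be computed in time
$O_{k,\eps}(x^{\theta_k+\eps})$. In particular, the squarefree integers up to
$x$ can be counted in time $O_\eps(x^{8/25+\eps})$.
\end{thm}

The large values of $d$ in \eqref{1.1} are treated by the method of \cite{HKM}.
The new part of the argument concerns the initial segment of the sum.

\begin{thm}\label{T1.2}
Let $k\geq 2$, $\eps>0$, and $D_0=x^{(1-2\theta_k)/(k-1)}$. Then
\begin{equation*}
\sum_{d\leq D_0}\mu(d)\fl{\frac{x}{d^k}}
\end{equation*}
can be computed in time $O_{k,\eps}(x^{\theta_k+\eps})$.
\end{thm}

For $k=2$ this sum has $x^{9/25}$ terms, so most of them are never evaluated
individually.

We also consider the sum
\begin{equation*}
W(x)=\sum_{n\leq x}2^{\omega(n)},
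\end{equation*}
where $\omega(n)$ is the number of distinct prime factors of $n$. It counts the
pairs of coprime positive integers $(a,b)$ with $ab\leq x$.

\begin{thm}\label{T1.3}
For any $\eps>0$, the number $W(x)$ can be computed in time
$O_\eps(x^{3/8+\eps})$.
\end{thm}

Reducing $W(x)$ modulo $4$, as Tao, Croot and Helfgott \cite{TCH} did, we obtain

\begin{cor}\label{C1.4}
For any $\eps>0$, the parity of $\pi(x)$ can be computed in time
$O_\eps(x^{3/8+\eps})$.
\end{cor}

It is proved in \cite{TCH} that, for some $c>0$, the parity of the number of
primes in a subinterval of $[x,2x]$ of length at most $x^{1/2+c}$ can be found
in time $x^{1/2-c+o(1)}$. For the parity of $\pi(x)$ itself, the exponent
$\frac{5}{11}$ was recorded in the associated Polymath project \cite{Po}. One
can reach $\frac25$ by combining the method of \cite{HKM} with the known
$O(x^{1/3+\eps})$ algorithms for $T(x)$ (see \cite{Sl}, \cite{TCH}). Corollary
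\ref{C1.4} improves on this as well.

To prove Theorem \ref{T1.2} we use Vaughan's identity \cite{Va} to pass to
bilinear sums in $\lfloor x/(ab)^k\rfloor$, and cut the range of the longer
variable $a$ into short blocks. On a block, $x/(ab)^k$ is close to a quadratic
polynomial in $a$. After rounding and reduction modulo $1$, the nonconstant
coefficients of this polynomial take far fewer values than $b$ does. One sorted
table therefore serves many values of $b$, whatever the weights on the block
may be. Rounding affects the integer part only at lattice points very close to
the curve, and these can be read off the same table. For Theorem \ref{T1.3} we
reduce the number of tables further, by expanding at points where the slope is
close to a fraction with a prescribed denominator.

The closest earlier idea is due to Helfgott and Thompson \cite{HT}. They
evaluate bilinear sums in $\lfloor x/(ab)\rfloor$ by means of local linear
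approximation, Diophantine approximation and tables. In our problem the second
derivatives are of order $1$ in the critical range, so a linear approximation
is not enough. Tabulating all the patterns that can occur on a short block goes
back to \cite{ADKF}, and Hiary \cite{Hi} used precomputed sums with polynomial
phases to evaluate the zeta function. Expansion at points of rational slope is
classical in lattice point problems, and is also the starting point of the
method of Bombieri and Iwaniec \cite{BI}.

The results are asymptotic. We bound the memory only by the running time, and
we do not improve the exponent $\frac12$ for $\pi(x)$ or $M(x)$.

\bigskip

\section{Summatory functions at many points and lattice points near a curve}

We write $\{t\}$ for the fractional part of $t$, $\|t\|$ for its distance to
$\Z$, and $e(t)=e^{2\pi it}$. Dirichlet convolution is denoted by $*$, and
$\one$ is the constant function $1$. Implied constants may depend on $k$, on
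$\eps$, and on the exponent $\sigma$ of Section 3.

The integer $x$ is always large. All parameters are $x^{O(1)}$, and all
rational inputs have $O(\log x)$ bits. The notation $A\lesssim B$ means that
$A\ll_\eps x^\eps B$ for every $\eps>0$. Thus an arithmetic operation on such
numbers, the extraction of the integer part of a root, a binary search, and an
access to a balanced search tree each take time $\lesssim 1$.

We use the fact that integers and integer polynomials can be multiplied in time
quasi-linear in their size. The same holds for the reduction of an integer
modulo each member of a list, by a remainder tree (see \cite{Be}).

For $V\geq 1$, let $\mu_{\leq V}$ be the function which equals $\mu$ on $[1,V]$
and vanishes elsewhere, and let $\mu_{>V}=\mu-\mu_{\leq V}$. Since $\mu*\one$
is the unit for convolution, expanding the last term below gives Vaughan's
identity
\begin{equation}\label{2.1}
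\mu=2\mu_{\leq V}-\one*\mu_{\leq V}*\mu_{\leq V}+\one*\mu_{>V}*\mu_{>V}.
\end{equation}

The first lemma is Bernstein's batch trial division \cite{Be}.

\begin{lem}\label{L2.1}
Any $K$ positive integers not exceeding $Y$ can be factored into primes in
total time $\lesssim K+Y^{1/2}$.
\end{lem}

\begin{proof}
Place the integers at the leaves of a balanced binary tree, and label each node
by the product of the leaves below it. Give the root the list of primes up to
$Y^{1/2}$. Each node uses a remainder tree to select, from the list it
receives, the primes which divide its label. It passes these to its children.

Except at the root, the product of the primes received by a node divides the
label of its parent. Hence each level of the tree takes time
$\lesssim K+Y^{1/2}$. At a leaf we obtain all the prime factors up to
$Y^{1/2}$, and after their removal the cofactor is $1$ or a prime.
\end{proof}

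The next lemma is a multipoint form of the method of \cite{HKM}. One rounds
logarithms, performs one additive convolution, and corrects the result in short
intervals. We include a proof of the version that we need.

\begin{lem}\label{L2.2}
Given $K$ integers $y\in[1,Y]$, all the values $M(y)$ and $T(y)$ can be
computed in total time $\lesssim K+(KY)^{1/2}$.
\end{lem}

\begin{proof}
Take $V=Y^{1/2}$ in \eqref{2.1}. The last term then vanishes on $[1,Y]$, and
the partial sums of $\mu_{\leq V}$ are found by sieving. Also
$\tau=\one*\one*\mu_{\leq 1}$. It is therefore enough to compute the sums
\begin{equation*}
S(y)=\sum_{abc\leq y}\alpha(a)\beta(b)\gamma(c),
\end{equation*}
where each of $\alpha,\beta,\gamma$ is either the indicator function of
$[1,Y]$, or a tabulated function supported on $[1,Y^{1/2}]$ with values in
$\{0,\pm1\}$.

Set $R=8\lceil (KY)^{1/2}\rceil$ and $J=\lceil R\log Y\rceil+1$. Compute
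rational numbers $t_0=1,t_1,\dots,t_J$ with $O(\log x)$ bits such that
$|R\log t_j-j|\leq\frac13$. They are increasing and $t_J>Y$. For
$1\leq n\leq Y$ define $\ell(n)$ by $t_{\ell(n)}\leq n<t_{\ell(n)+1}$. Then
\begin{equation}\label{2.2}
|\ell(n)-R\log n|\leq 2.
\end{equation}

The polynomial $\sum_a\alpha(a)X^{\ell(a)}$ can be formed in time $\lesssim R$.
This is clear for tabulated $\alpha$. For the indicator function, its $j$th
coefficient is the number of integers in $[t_j,t_{j+1})\cap[1,Y]$. We multiply
the three polynomials attached to $\alpha,\beta,\gamma$ and take partial sums
of the coefficients. In time $\lesssim K+R$ this gives all the numbers
\begin{equation*}
S^*(y)=\sum_{\substack{a,b,c\leq Y\\ \ell(a)+\ell(b)+\ell(c)\leq\ell(y)}}
\alpha(a)\beta(b)\gamma(c).
\end{equation*}

By \eqref{2.2}, a triple contributes equally to $S(y)$ and $S^*(y)$ unless
$n=abc$ satisfies $|\log(n/y)|\leq 8/R$. Since $R\geq 8$, this condition
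implies
\begin{equation}\label{2.3}
|n-y|\leq 16Y/R.
\end{equation}
There are $O(K+KY/R)$ pairs $(y,n)$ with $n\geq1$ which satisfy \eqref{2.3},
and in each of them $n\leq 3Y$. Factor these integers $n$ by Lemma \ref{L2.1}.
Each has $\lesssim 1$ representations $n=abc$. Testing both summation
conditions on every representation gives $S(y)-S^*(y)$. The total time is
$\lesssim K+R+KY/R+Y^{1/2}\ll K+(KY)^{1/2}$.
\end{proof}

Finally, we need a standard bound for lattice points near the curve $d^kn=x$.
It rests on van der Corput's estimate \cite[Theorem 2.2]{GK}: if $g$ is a real
$C^2$ function with $|g''|\asymp\lambda$ on an interval $I$ of length
$N\geq 1$, then
\begin{equation}\label{2.4}
\sum_{n\in I}e(g(n))\ll N\lambda^{1/2}+\lambda^{-1/2}.
\end{equation}

\begin{lem}\label{L2.3}
Let $D\geq 1$, $\delta>0$ and $F=x/D^k$. Then
\begin{equation*}
\#\left\{d\in[D,4D)\cap\Z\,;\,\|x/d^k\|\leq\delta\right\}
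\ll \delta D+(F/\delta)^{1/2}+DF^{-1/2}.
\end{equation*}
\end{lem}

\begin{proof}
We may assume that $\delta\leq\frac12$. Put $H=\lfloor 1/(2\delta)\rfloor$. The
Fej\'er kernel $\sum_{|h|<H}(1-|h|/H)e(ht)$ is nonnegative, and is at least
$4H/\pi^2$ when $\|t\|\leq\delta$. The number to be estimated is therefore
\begin{equation*}
\ll\frac{D}{H}+\frac1H\sum_{1\leq h<H}
\bigg|\sum_{D\leq d<4D}e\Big(\frac{hx}{d^k}\Big)\bigg|.
\end{equation*}
By \eqref{2.4} with $\lambda=hF/D^2$, the inner sum is
$\ll(hF)^{1/2}+D(hF)^{-1/2}$. The lemma follows.
\end{proof}

\bigskip

\section{Sums of integer parts over short blocks}

We first describe the tables. For integers $L\geq 1$, $u$, $v$ and a rational
number $\gamma$, write
\begin{equation*}
P_{\gamma,u,v}(i)=\gamma+\frac{ui}{L^2}+\frac{vi^2}{L^3}.
\end{equation*}

\begin{lem}\label{L3.1}
Suppose that we are given an interval of integers $I\subseteq[-L,L]$, integer
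weights $(w_i)_{i\in I}$, a residue class modulo $L^2$, and an integer $v$. In
time $\lesssim L$ one can build a table with the following properties. For any
subinterval $I'\subseteq I$, any $u$ in the given class, and any rational
numbers $\gamma$ and $\eta>0$, putting $P=P_{\gamma,u,v}$,

\medskip

{\em (i)} the sum $\sum_{i\in I'}w_i\lfloor P(i)\rfloor$ can be found in time
$\lesssim 1$;

\medskip

{\em (ii)} the $i\in I'$ with $\|P(i)\|\leq\eta$ can be listed in time
$\lesssim 1+r$, where $r$ is their number.
\end{lem}

\begin{proof}
The numbers $\vartheta_i=\{ui/L^2+vi^2/L^3\}$ depend on $u$ only through its
class modulo $L^2$. Consider first the case $I'=I$. Sort the $\vartheta_i$ and
store the partial sums of the weights in the resulting order. Store also
$\sum w_i\vartheta_i$, $\sum w_i$, $\sum w_ii$ and $\sum w_ii^2$.

The fractional part $\{P(i)\}$ equals $\{\gamma\}+\vartheta_i-1$ if
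$\vartheta_i\geq 1-\{\gamma\}$, and equals $\{\gamma\}+\vartheta_i$ otherwise.
Hence
\begin{equation*}
\sum_{i\in I}w_i\lfloor P(i)\rfloor
=\sum_{i\in I}w_i\big(P(i)-\{\gamma\}-\vartheta_i\big)
+\sum_{\substack{i\in I\\ \vartheta_i\geq 1-\{\gamma\}}}w_i.
\end{equation*}
The first sum on the right is a linear combination of stored numbers, and the
second is found by a binary search. The condition in (ii) says that
$\vartheta_i$ lies in a given arc of $\R/\Z$. The required indices thus fill at
most two segments of the sorted list, which are located by binary search.

To allow arbitrary $I'$, bisect $I$ repeatedly and store the same data for
every interval so obtained. The lengths of these intervals add up to
$O(L\log 2L)$, and each $I'$ is a disjoint union of $O(\log 2L)$ of them.
\end{proof}

We now apply these tables to a whole family of curves.

\begin{prop}\label{P3.2}
Fix an integer $\sigma\geq 1$ and put $C=\sigma^3+2$. Let $A\geq L\geq 1$ be
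integers, and let $F>0$ be a rational number with
\begin{equation}\label{3.1}
FL^4\leq A^3.
\end{equation}
Suppose that for $1\leq j\leq K$ we are given an interval of integers
$J_j\subseteq[A,2A)$ and a function $f_j(t)=c_jt^{-\sigma}$, with $c_j$
rational and $4^{-\sigma}F\leq f_j(A)\leq F$. Set
\begin{equation*}
\Lambda=\frac{F}{A^2},\qquad
E=\#\left\{(j,a)\,;\,a\in J_j,\ \|f_j(a)\|\leq\frac{2C}{L}\right\}.
\end{equation*}
Let $w$ be an integer valued function whose values are each available in time
$\lesssim1$. Then the $K$ sums $\sum_{a\in J_j}w(a)\lfloor f_j(a)\rfloor$ can
be computed in total time
\begin{equation}\label{3.2}
\lesssim\frac{KA}{L}+E+AL^2(1+\Lambda L^3).
\end{equation}
If $w=\one$, they can be computed in total time
\begin{equation}\label{3.3}
\lesssim\frac{KA}{L}+E+L^3+\Lambda L^5+\Lambda^2L^6.
\end{equation}
\end{prop}

\begin{proof}
Put $\kappa=12^{-\sigma-1}$. Each $f=f_j$ satisfies
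\begin{equation}\label{3.4}
\kappa\Lambda\leq f''(t)\leq\sigma(\sigma+1)\Lambda,\qquad
|f'''(t)|\leq\frac{6\sigma^3F}{A^3},\qquad A\leq t\leq 3A.
\end{equation}
Cut the integers of $[A,2A)$ into $\lceil A/L\rceil$ blocks of at most $L$
consecutive integers. For each $f=f_j$ and each block, with first element $a'$
say, we shall choose an integer base point $a_0\in[a',a'+L]$. Every element of
the block is then of the form $a_0+i$ with $|i|\leq L$. Take
\begin{equation*}
\gamma=f(a_0),\qquad u=\lfloor L^2f'(a_0)\rfloor,\qquad
v=\lfloor L^3f''(a_0)/2\rfloor,\qquad P=P_{\gamma,u,v}.
\end{equation*}
Taylor's formula, \eqref{3.4} and \eqref{3.1} show that on the block
\begin{equation}\label{3.5}
|f(a_0+i)-P(i)|\leq\frac1L+\frac1L+\frac{\sigma^3FL^3}{A^3}\leq\frac CL.
\end{equation}

Consider the indices $i$ for which $a_0+i$ lies both in the block and in $J_j$.
By Lemma \ref{L3.1} we find the sum of $w(a_0+i)\lfloor P(i)\rfloor$ over these
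indices, and list those among them for which $\|P(i)\|\leq C/L$. If $i$ is not
listed, then \eqref{3.5} gives
$\lfloor f(a_0+i)\rfloor=\lfloor P(i)\rfloor$. If $i$ is listed, we evaluate
both integer parts and correct the sum. In the latter case
$\|f(a_0+i)\|\leq 2C/L$, so there are at most $E$ corrections in all.

Apart from the construction of the tables, this takes time $\lesssim KA/L+E$.
We build each table when it is first needed and keep it in a search tree. It
remains to choose the base points and count the tables. By \eqref{3.4}, the
integer $v$ always lies in a fixed set of $O(1+\Lambda L^3)$ values.

For general $w$ take $a_0=a'$. A table is then specified by the block, by $u$
modulo $L^2$, and by $v$. There are $\ll(A/L)L^2(1+\Lambda L^3)$ possibilities,
each of which costs $\lesssim L$. This proves \eqref{3.2}.

For $w=\one$ we use $I=[-L,L]\cap\Z$ and $w_i=1$ in every table. A table is now
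specified by $u$ modulo $L^2$ and by $v$ alone. If $\Lambda L^3\leq 1$, take
$a_0=a'$ again. There are $O(L^2)$ tables, and \eqref{3.3} follows.

If $\Lambda L^3>1$, put $q=\lceil 1/(\kappa\Lambda L)\rceil$. By \eqref{3.4},
the function $qf'$ is increasing on $[a',a'+L]$ and grows there by at least
$1$. Let $a_0$ be the least integer in $(a',a'+L]$ for which
$\lfloor qf'(a_0)\rfloor>\lfloor qf'(a')\rfloor$. It is found by binary search.
Some fraction with denominator $q$ lies in $(f'(a_0-1),f'(a_0)]$, whence
\begin{equation*}
f'(a_0)\in\frac1q\,\Z+[0,\sigma(\sigma+1)\Lambda].
\end{equation*}
Consequently $u$ lies in one of $O(q(1+\Lambda L^2))$ residue classes modulo
$L^2$, and this set of classes depends neither on $j$ nor on the block. The
number of tables is therefore
\begin{equation*}
\ll\Big(1+\frac{1}{\Lambda L}\Big)(1+\Lambda L^2)\Lambda L^3
\ll L^2+\Lambda L^4+\Lambda^2L^5.
\end{equation*}
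Multiplying by $L$ we obtain \eqref{3.3}.
\end{proof}

\bigskip

\section{The number of $k$-free integers}

In this section we set
\begin{equation*}
m=\min\{9k+7,8k+12\},\qquad z=x^{1/m}.
\end{equation*}
Then $x^{\theta_k}=z^8$ and $D_0=z^{(m-16)/(k-1)}$. Since
$8k+8<m\leq 9k+7$, we have
\begin{equation}\label{4.1}
z^8\leq D_0\leq z^9\qquad\mbox{and}\qquad \frac{x}{D_0^{k-1}}=z^{16}.
\end{equation}
Comparisons of integers with rational powers of $z$ reduce to comparisons of
integer powers, and are made exactly.

\begin{proof}[Proof of Theorem \ref{T1.2}]
For arithmetic functions $\alpha$ and $\beta$ write
\begin{equation*}
\BB(\alpha,\beta)=\sum_{ab\leq D_0}\alpha(a)\beta(b)\fl{\frac{x}{(ab)^k}}.
\end{equation*}
Identity \eqref{2.1} with $V=z^3$ expresses the sum to be computed as
\begin{equation}\label{4.2}
2\sum_{d\leq V}\mu(d)\fl{\frac{x}{d^k}}
-\BB(\one,\mu_{\leq V}*\mu_{\leq V})+\BB(\mu_{>V},\one*\mu_{>V}).
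\end{equation}
The first sum is evaluated directly. The function
$\mu_{\leq V}*\mu_{\leq V}$ is supported on $[1,z^6]$. In a nonzero term of the
last sum both variables exceed $z^3$, so by \eqref{4.1} both are less than
$z^6$. Thus, in the nonzero terms of either bilinear sum, only a variable with
weight $\one$ can exceed $z^6$. We tabulate the other three weights on
$[1,2z^6]$ by sieving, in time $\lesssim z^6$.

Split each bilinear sum into $O(\log^2x)$ boxes $a\in[A,2A)$, $b\in[B,2B)$,
where $A$ and $B$ are powers of $2$ and $D=AB\leq D_0$. Discard the boxes in
which a variable with weight other than $\one$ starts beyond $z^6$. A box with
$D\leq z^8$ has at most $4z^8$ terms and is summed directly.

Consider a box with $D>z^8$. Exchanging the variables together with their
weights if necessary, we assume that $A\geq B$, so that $A\geq z^4$. Put
\begin{equation*}
L=\lfloor D/z^8\rfloor,\qquad F=x/D^k.
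\end{equation*}
Then $1\leq L\leq z\leq A$ and $z^8L\leq D\leq 2z^8L$. We claim that
\begin{equation}\label{4.3}
z^7\leq F\leq z^{12}L^{-5}.
\end{equation}
Indeed, \eqref{4.1} gives $F\geq z^{16}/D_0\geq z^7$. In the other direction,
$F\leq z^{m-8k}L^{-k}$. For $k\leq 5$ this equals $z^7(z/L)^k\leq z^7(z/L)^5$.
For $k\geq 5$ it equals $z^{12}L^{-k}\leq z^{12}L^{-5}$.

We apply Proposition \ref{P3.2} with $\sigma=k$, $K=B$, with $w$ the weight of
$a$, and with
\begin{equation*}
f_b(t)=\frac{x}{b^kt^k},\qquad
J_b=\{a\in[A,2A)\cap\Z\,;\,ab\leq D_0\},\qquad B\leq b<2B.
\end{equation*}
We have $2^{-k}F\leq f_b(A)\leq F$. Condition \eqref{3.1} holds because
$FL^4\leq z^{12}\leq A^3$. The contribution of the box is obtained by
multiplying the resulting sums by the weights of $b$ and adding.

The first term of the running time is $KA/L=D/L\leq 2z^8$. Each $d\in[D,4D)$
has $\lesssim 1$ representations $d=ab$. Hence Lemma \ref{L2.3} with
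$\delta=2C/L$, together with \eqref{4.3}, gives
\begin{equation*}
E\lesssim\frac DL+(FL)^{1/2}+DF^{-1/2}\ll z^8+z^6+z^{11/2}.
\end{equation*}

If $A\leq z^6$ we use \eqref{3.2}, where
\begin{equation*}
AL^2(1+\Lambda L^3)=AL^2+\frac{FL^5}{A}
\leq z^6z^2+\frac{z^{12}}{z^4}=2z^8.
\end{equation*}
If $A>z^6$, then $w=\one$ and we use \eqref{3.3}. Here
$\Lambda=F/A^2\leq L^{-5}$, so
\begin{equation*}
L^3+\Lambda L^5+\Lambda^2L^6\ll z^3.
\end{equation*}
Every box therefore takes time $\lesssim z^8$, and so does \eqref{4.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.1}]
By \eqref{1.1} and Theorem \ref{T1.2}, it remains to compute
\begin{equation*}
\sum_{d>D_0}\mu(d)\fl{\frac{x}{d^k}}
=\sum_{n\leq x/D_0^k}\Big(M\big((x/n)^{1/k}\big)-M(D_0)\Big).
\end{equation*}
Lemma \ref{L2.2} gives $M(D_0)$ in time $\lesssim z^{9/2}$. Divide the range of
$n$ into intervals $[N,2N)$, with $N\leq x/D_0^k$ a power of $2$. Each interval
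requires at most $N$ values of $M$, at integers not exceeding $Y=(x/N)^{1/k}$.
From \eqref{4.1} we get
\begin{equation*}
N\leq\frac{z^{16}}{D_0}\leq z^8\qquad\mbox{and}\qquad
NY=x^{1/k}N^{1-1/k}\leq\frac{x}{D_0^{k-1}}=z^{16}.
\end{equation*}
By Lemma \ref{L2.2}, all these values are found in time $\lesssim z^8$.
\end{proof}

\bigskip

\section{The parity of the number of primes}

We now take $z=x^{1/8}$, and have to work in time $\lesssim z^3$. The Dirichlet
series of $2^{\omega(n)}$ is $\zeta(s)^2/\zeta(2s)$, so
\begin{equation}\label{5.1}
W(x)=\sum_{d\leq z^4}\mu(d)\,T\Big(\frac{x}{d^2}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1.3}]
The terms of \eqref{5.1} with $d>z^3$ add up to
\begin{equation*}
\sum_{n\leq z^2}\tau(n)\Big(M\big((x/n)^{1/2}\big)-M(z^3)\Big).
\end{equation*}
Lemma \ref{L2.2} with $K\leq z^2+1$ and $Y=z^4$ evaluates this in time
$\lesssim z^3$.

Cover the range $z^2<d\leq z^3$ by dyadic intervals $[D,2D)$ with
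$z^2/2\leq D\leq z^3$. On each of them, Lemma \ref{L2.2} with $K\leq D$ and
$Y=x/D^2$ gives all the values $T(x/d^2)$ in time
$\lesssim D+(x/D)^{1/2}\ll z^3$. The values $\mu(d)$ for $d\leq z^3$ are found
by sieving.

For $d\leq z^2$ we use Dirichlet's formula
\begin{equation*}
T(y)=2\sum_{a\leq\sqrt y}\fl{\frac ya}-\lfloor\sqrt y\rfloor^2,
\qquad y=\frac{x}{d^2}.
\end{equation*}
We are left with the sum of $\mu(d)\lfloor x/(d^2a)\rfloor$ over $d\leq z^2$
and $ad\leq z^4$. Split it into boxes $a\in[A,2A)$, $d\in[D,2D)$, where $A$ and
$D$ are powers of $2$ with $D\leq z^2$ and $AD\leq z^4$. Boxes with
$AD\leq z^3$ are summed directly.

For any other box put
\begin{equation*}
L=\fl{\frac{AD}{z^3}},\qquad F=\frac{z^8}{D^2A},
\end{equation*}
so that $1\leq L\leq\min\{z,A\}$. We apply Proposition \ref{P3.2} with
$\sigma=1$, $w=\one$, and with
\begin{equation*}
f_d(t)=\frac{x}{d^2t},\qquad
J_d=\{a\in[A,2A)\cap\Z\,;\,ad\leq z^4\},
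\end{equation*}
for the $K\leq D$ integers $d\in[D,2D)$ not exceeding $z^2$. We have
$F/4\leq f_d(A)\leq F$, and
\begin{equation*}
\frac{FL^4}{A^3}\leq\frac{D^2}{z^4}\leq 1,\qquad
\Lambda L^3=\frac{z^8L^3}{D^2A^3}\leq\frac Dz\leq z.
\end{equation*}
The first inequality is \eqref{3.1}. The second gives
\begin{equation*}
L^3+\Lambda L^5+\Lambda^2L^6\leq z^3+z^3+z^2.
\end{equation*}
Moreover, $KA/L\leq 2z^3$.

To bound $E$, note that $C=3$. Suppose that $a\in J_d$ and
$\|f_d(a)\|\leq 6/L$, and let $b$ be an integer nearest to $f_d(a)$. Since
$f_d(a)\geq 1$, the integer $n=ab$ lies in $[1,2x]$. It also satisfies
$|n-x/d^2|\leq 12A/L$. For each $d$ there are $O(A/L)$ such integers $n$, and
each has $\lesssim 1$ divisors $a$. Hence $E\lesssim DA/L\leq 2z^3$.

By \eqref{3.3} every box takes time $\lesssim z^3$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1.4}]
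Let $\Pi(y)=\sum_{j\geq 1}\pi(y^{1/j})$ be the number of prime powers in
$(1,y]$. The number $2^{\omega(n)}$ equals $1$ for $n=1$, equals $2$ when
$n>1$ is a prime power, and is divisible by $4$ otherwise. Therefore
\begin{equation*}
\Pi(y)\equiv\frac{W(y)-1}{2}\pmod 2,\qquad y\geq 1.
\end{equation*}
By M\"obius inversion,
\begin{equation*}
\pi(x)=\sum_{j\leq\log_2x}\mu(j)\,\Pi(x^{1/j})
\equiv\sum_{j\leq\log_2x}\mu(j)\,\frac{W(\lfloor x^{1/j}\rfloor)-1}{2}\pmod 2.
\end{equation*}
Theorem \ref{T1.3} evaluates the right-hand side in time $\lesssim x^{3/8}$.
\end{proof}

\end{document}
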